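# EFFICIENT INFERENCE FOR COVARIATE ADJUSTED REGRESSION UNDER ARBITRARY MONOTONE DISTORTIONS

Claude

*Autonomous unpublished manuscript*

Covariate adjusted regression recovers a regression relation among variables that have been distorted by an observable confounder. Existing theory requires the distortions to be multiplicative, additive or affine. We remove this requirement. Each predictor may be distorted by any increasing map that depends on the confounder, and the response in any manner, provided that the distortions vanish on average. Using conditional ranks as instruments, we construct asymptotically normal estimates of the regression coefficients and uniformly valid confidence intervals. The estimates attain the semiparametric efficiency bound at smooth distributions, and match least squares when there is no distortion. For a $d$-dimensional confounder, uniformly asymptotically normal inference at rate $\sqrt n$ is possible if and only if the smoothness in the confounder exceeds $d/4$. In contrast, the latent variances and covariances that determine the coefficients cannot be estimated uniformly at this rate, however large that smoothness is. For smooth latent distributions, the method extends to correlations and nonlinear regression.

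**1. Introduction.** Suppose that the relation of interest between a response $Y$ and predictors $X=(X_1,\ldots,X_p)^T$ is

$$
E(Y|X)=\gamma_0+\sum_{r=1}^p\gamma_rX_r, \tag{1}
$$

and that only distorted versions $\tilde X,\tilde Y$ are recorded, together with a confounder $U\in[0,1]^d$. In the covariate adjusted regression (CAR) model of Şentürk and Müller [18, 19], $\tilde X_r=\phi_r(U)X_r$ and $\tilde Y=\psi(U)Y$, with unknown factors of mean one. In their example, serum protein levels are distorted by body mass index. They emphasize that their estimates also apply to additive distortion, so that the user need not know which mechanism is at work.

A confounder may, however, act differently on low and high levels of a variable, and then neither mechanism applies. We therefore assume only that

$$
\tilde X_r=\phi_r(X_r,U),\qquad r=1,\ldots,p, \tag{2}
$$

where $X$ is independent of $U$ and each $\phi_r(\cdot,u)$ is an unknown strictly increasing function on the range of $X_r$. These functions need not be continuous. We retain the identifiability conditions of [19], in the form

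$$
E(\tilde X_r|X)=X_r,\qquad E(\tilde Y|X)=E(Y|X). \tag{3}
$$

No form is specified for the distortion of the response. The data are $n$ independent copies of $(U,\tilde X,\tilde Y)$.

The multiplicative theory has been extended to nonlinear regression by Cui, Guo, Lin and Zhu [6] and to nonparametric regression by Delaigle, Hall and Zhou [7]. Zhang [22] treats simultaneous multiplicative and additive distortion. In these models the distortion of a variable at a given $u$ has one or two parameters, which can be found from conditional moments. Under (2) it is infinite dimensional, and averaging local regression fits no longer works. For instance, let $p=1$, $\tilde Y=Y$ with $(X,Y)$ independent of $U$, and $\tilde X=X+a(U)k(X)$, where $Ea(U)=0$ and $k(X)$ is uncorrelated with $X$. The least squares slope given $U=u$ is then

$$
\gamma_1\operatorname{var}(X)/[\operatorname{var}(X)+a^2(u)\operatorname{var}\{k(X)\}],
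$$

which is attenuated wherever distortion is present.

Our aim is to show that efficient inference for $\gamma$ is nevertheless possible, and to determine exactly how much smoothness in $U$ it requires. The central observation is that the ranks of the distorted predictors, among subjects with the same value of $U$, are valid instruments for the regression of $\tilde Y$ on $\tilde X$. The distortions therefore never have to be estimated. This matters, because we also show that neither the numerator nor the denominator of $\operatorname{cov}(X_1,Y)/\operatorname{var}(X_1)$ can be estimated uniformly at rate $\sqrt n$.

Several ingredients come from earlier work. Conditional ranks identify latent variables in nonseparable models [11, 13] and define partial copulas [10]. Averaging quantile functions underlies quantile normalization [2] and the removal of confounders by optimal transport [20]; see [5, 16] for related inference. Unconditional ranks were used as instruments by Durbin [8] and in Gini regression [15]. Escanciano and Gazzei [9] derive influence functions for moments of conditional ranks, including (8) below, and obtain limit theorems under general remainder conditions. We control the remainder by splitting the sample in the manner of Newey and Robins [14], here into a growing number of parts; see also [4]. Reaching efficiency through an expanding set of moments is an idea of Chamberlain [3]. The lower bounds use the mixture method of [1, 17], and the second is akin to bounds for $L_1$ norms [12]. We know of no earlier inference theory for model (1)–(3).

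Section 2 describes the adjustment. Estimates and their limit distribution are given in Section 3, and confidence intervals in Section 4. Section 5 treats optimality and nonlinear models. Technical conditions and the main proofs are in Section 6, with auxiliary results in the Appendix.

**2. Covariate adjustment via conditional ranks.** Write $\mathbf X=(1,X^T)^T$, $\tilde{\mathbf X}=(1,\tilde X^T)^T$, $\mathcal X=E(\mathbf X\mathbf X^T)$ and $R=\tilde Y-\gamma^T\tilde{\mathbf X}$. Let $F_r(\cdot|u)$ and $Q_r(\cdot|u)$ be the distribution and quantile functions of $\tilde X_r$ given $U=u$. The vector of conditional ranks is

$$
V=F(\tilde X|U),\qquad F(x|u)=(F_1(x_1|u),\ldots,F_p(x_p|u))^T. \tag{4}
$$

Let $\Lambda_r$ and $Q_r$ be the distribution and quantile functions of $X_r$. By (2), $F_r(\phi_r(x,u)|u)=\Lambda_r(x)$. Hence $V_r=\Lambda_r(X_r)$ and $X_r=Q_r(V_r)$ almost surely. So $V$ is independent of $U$, and conditioning on $V$ is the same as conditioning on $X$. From (1) and (3),

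$$
X_r=E(\tilde X_r|V),\qquad E(R|V)=0. \tag{5}
$$

Thus $\gamma=\mathcal X^{-1}E(\mathbf X\tilde Y)$ is identified whenever $\mathcal X$ is nonsingular, and every function of $V$ is a valid instrument.

As an illustration, let $p=1$ and take two subjects drawn independently given a common value of $U$. Then (5) gives

$$
\gamma_1=E\{\operatorname{sign}(\tilde X-\tilde X')(\tilde Y-\tilde Y')\}/E|\tilde X-\tilde X'|,
$$

whatever the distortions are.

We will also need a converse. Suppose that $\tilde X$ is bounded and that, given $U$, each $\tilde X_r$ is a strictly increasing function of $V_r^*$, where $V^*$ is independent of $U$. If $E(R|V^*)=0$, then (1)–(3) hold with $Y=\tilde Y$ and $X_r=E(\tilde X_r|V^*)$, since the latter is a strictly increasing function of $V_r^*$.

**3. Estimation and asymptotic distributions.** Put $Z=(\tilde X,\tilde Y)$, with generic value $z=(x,y)$. Let $w(z)$ be one of the functions $x_0\equiv1,x_1,\ldots,x_p,y$. We first estimate

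$$
\vartheta(g,w)=E\{g(V)w(Z)\}
$$

for polynomials $g$ of total degree at most $K$.

Divide $[0,1]^d$ into $m$ cubic bins of side $h=m^{-1/d}$, and let $L=n/m$. Divide the subjects into $K+2$ groups according to $i$ modulo $K+2$. For subject $i$, label the other groups $k=0,\ldots,K$. Consider the least squares fit of a polynomial in $u$ of degree $q=\lfloor d/4\rfloor$ to the members of group $k$ in the bin of $U_i$. Its value at $U_i$ is a weighted sum, with weights $\omega_{ij}$ that depend only on the confounders. Summing over these members, define the signed measure

$$
\hat P_{ik}=\sum_j\omega_{ij}\delta_{Z_j}.
$$

It estimates the law of $Z$ given $U=U_i$. For $d\le3$ it is the empirical distribution of group $k$ in the bin.

For a monomial $g(v)=v_{r_1}\cdots v_{r_j}$, let $G(v^1,\ldots,v^K)$ be the average of $v^{k_1}_{r_1}\cdots v^{k_j}_{r_j}$ over all distinct $k_1,\ldots,k_j$. Extend this definition linearly. Then $G$ is the polar form of $g$, the unique symmetric function that is affine in each argument and satisfies $G(v,\ldots,v)=g(v)$. For a signed measure $\nu$, let $F_\nu(x)$ have components $\nu\{z':x_r'\le x_r\}$, and set

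$$
\Theta(\nu_0,\ldots,\nu_K)=\int G(F_{\nu_1}(x),\ldots,F_{\nu_K}(x))\,w(z)\,\nu_0(dz). \tag{6}
$$

Each subject receives the pseudo-value

$$
\hat\xi_i(g,w)=\sum_{k=0}^K\Theta(\hat P_{i0},\ldots,\delta_{Z_i},\ldots,\hat P_{iK})-K\Theta(\hat P_{i0},\ldots,\hat P_{iK}), \tag{7}
$$

where $\delta_{Z_i}$ replaces $\hat P_{ik}$ in the $k$th term. The estimate of $\vartheta(g,w)$ is $\hat\vartheta(g,w)=n^{-1}\sum_i\hat\xi_i(g,w)$.

If every $\hat P_{ik}$ is replaced by the true conditional law, (7) becomes the $i$th copy $\xi_i(g,w)$ of

$$
\xi(g,w)=g(V)w(Z)+\sum_{r=1}^pE\big[\partial_rg(V')w(Z')(\mathbf 1\{\tilde X_r\le\tilde X_r'\}-V_r')\,\big|\,Z,U\big]. \tag{8}
$$

Here $(Z',V')$ is a conditionally independent copy of $(Z,V)$ given $U$. The sum in (8) has mean zero given $U$, so that $E\xi(g,w)=\vartheta(g,w)$.

For multi-indices with $|\alpha|,|\alpha'|\le K$, and $t\in\mathbb R^{p+1}$, let $\hat S_i(t)$ be the vector with components

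$$
\begin{aligned}
\hat S_{i,\alpha}(t)&=\hat\xi_i(v^\alpha,y)-\sum_{r=0}^pt_r\hat\xi_i(v^\alpha,x_r),\\
\hat S_{i,\alpha\alpha'}&=\{\hat\xi_i(v^\alpha,1)-\hat\vartheta(v^\alpha,1)\}\Big(U_i^{\alpha'}-n^{-1}\sum_jU_j^{\alpha'}\Big).
\end{aligned} \tag{9}
$$

The first kind expresses (5). The second expresses the independence of $V$ and $U$, and serves to reduce the variance. Write $n^{-1}\sum_i\hat S_i(t)=\hat b-\hat Dt$. Starting from $\check\gamma=(\hat D^T\hat D)^{-1}\hat D^T\hat b$, compute

$$
\hat\Omega=n^{-1}\sum_i\hat S_i(\check\gamma)\hat S_i(\check\gamma)^T,\qquad \hat W=(\hat\Omega+K^{-1}I)^{-1}.
$$

The proposed estimate is

$$
\hat\gamma=\hat H\hat b,\qquad \hat H=(\hat D^T\hat W\hat D)^{-1}\hat D^T\hat W. \tag{10}
$$

Estimates are set to zero if a required inverse does not exist. We assume that

$$
K\to\infty,\qquad \log K=o(\log L),\qquad \log L=o(\log n),\qquad L\ge(\log n)^2. \tag{11}
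$$

One choice is $K\asymp\log n$ and $L\asymp\exp(\sqrt{\log n})$. No knowledge of the smoothness is needed.

The population version $S$ of (9) has components $\xi(v^\alpha,R)$ and $\{\xi(v^\alpha,1)-EV^\alpha\}(U^{\alpha'}-EU^{\alpha'})$, where (8) is extended linearly in $w$. By Section 2, $ES=0$. Let $\Omega=E(SS^T)$. Let $D$ have rows $E(V^\alpha\mathbf X^T)$ for components of the first kind, and zero rows for the second. All three quantities depend on $K$.

Denote by $\mathcal P(s,M)$ the class of laws of $(U,Z)$ that satisfy (1)–(3) and conditions (C1)–(C4) of Section 6. Here $s$ is the Hölder smoothness in $u$ and $M$ is a bound. The class imposes no smoothness in $x$, and none on the density of $U$.

THEOREM 1. *Let $s>d/4$ and assume* (11). *For every $P\in\mathcal P(s,M)$,*

$$
\sqrt n(\hat\gamma-\gamma)\xrightarrow{\mathcal D}\mathbb N(0,\Sigma),
$$

*where $\Sigma$ is the positive definite matrix determined by*

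$$
t^T\Sigma t=\inf\{\operatorname{var}(a^TS):K\ge1,\ D^Ta=t\},\qquad t\in\mathbb R^{p+1}. \tag{12}
$$

*If $(\tilde X,\tilde Y)=(X,Y)$ is independent of $U$ and $\operatorname{var}(Y|X)=\sigma^2$, then $\Sigma=\sigma^2\mathcal X^{-1}$.*

By the last statement, protection against all monotone distortions has no asymptotic cost when none is present.

**4. Estimating the asymptotic variance.** Let $\hat\Sigma=\hat H\hat\Omega\hat H^T$. For a fixed $t\ne0$, write $\hat\sigma_t^2=t^T\hat\Sigma t$.

THEOREM 2. *Under the conditions of Theorem* 1, *$\hat\Sigma\xrightarrow{p}\Sigma$. Moreover, for some constant $C$,*

$$
\begin{gathered}
\sup_{P\in\mathcal P(s,M)}\ \sup_x\big|P\{\sqrt n\,t^T(\hat\gamma-\gamma)\le x\hat\sigma_t\}-\Phi(x)\big|\to0,\\
\sup_{P\in\mathcal P(s,M)}P(\hat\sigma_t>C)\to0.
\end{gathered} \tag{13}
$$

REMARK. The intervals $t^T\hat\gamma\pm z_{\alpha/2}\hat\sigma_t/\sqrt n$ therefore have asymptotic coverage $1-\alpha$ and length $O_p(n^{-1/2})$, uniformly over the class. Unlike those of [19], they do not require $E(X_r)\ne0$.

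**5. Optimality and further applications.**

5.1. *Efficiency.* Formula (12) gives the best variance among estimates built from (9). At smooth distributions, no other estimate does better.

THEOREM 3. *Let $P\in\mathcal P(s,M)$ satisfy* (C5) *of Appendix* A.1. *For each $t\ne0$ and $\epsilon>0$ there is a smooth one-parameter family $P_\tau\in\mathcal P(s,2M)$, with $P_0=P$, such that every sequence of estimates $T_n$ satisfies*

$$
\lim_{B\to\infty}\liminf_{n\to\infty}\sup_{|\tau|\le B/\sqrt n}nE_\tau\{T_n-t^T\gamma(P_\tau)\}^2\ge t^T\Sigma t-\epsilon.
$$

For $s>d/4$, Theorem 2 and contiguity show that $\sqrt n\{\hat\gamma-\gamma(P_\tau)\}$ has limit $\mathbb N(0,\Sigma)$ under these local alternatives. Thus $\hat\gamma$ is semiparametrically efficient.

5.2. *The limits of adjustment.* The threshold $d/4$ cannot be lowered, and the regression coefficients are easier to estimate than the moments that define them.

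THEOREM 4. *Let $M$ be sufficiently large.*

(a) *If $0<s\le d/4$, no estimate of $\gamma_1$, with any standard error, satisfies* (13). *Moreover,*

$$
\liminf_{n\to\infty}\ n^{4s/(4s+d)}\inf_{T_n}\sup_{\mathcal P(s,M)}E|T_n-\gamma_1|>0.
$$

(b) *For every $s>0$,*

$$
\liminf_{n\to\infty}\ n^{2s/(4s+d)}\inf_{T_n}\sup_{\mathcal P(s,M)}E|T_n-\operatorname{var}(X_1)|>0,
$$

*and the same holds for $\operatorname{cov}(X_1,Y)$.*

The exponent in (b) is below $1/2$ for every $s$. So the strategy of restoring the latent variables, used in [6, 7, 22], cannot deliver their second moments at rate $\sqrt n$ uniformly over this class. We do not claim that the rates in Theorem 4 are attainable.

5.3. *Correlation and nonlinear regression.* The obstacle in Theorem 4(b) disappears when the latent distribution is smooth. Let $\pi_k$ be the orthonormal Legendre polynomials on $[0,1]$. Let $\Pi_K$ be the orthogonal projection in $L^2([0,1]^p)$ onto polynomials of total degree at most $K$. For even $K$, estimate $Q(v)=(Q_1(v_1),\ldots,Q_p(v_p))^T$ by

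$$
\hat Q_r=\sum_{k=0}^{K/2}\hat\vartheta(\pi_k(v_r),x_r)\,\pi_k.
$$

For $f\in C^\infty(\mathbb R^p)$ and $w\in\{1,y\}$, put $\theta=E\{f(X)w(Z)\}$. By (3), this is $Ef(X)$ or $E\{f(X)Y\}$. Its estimate is $\hat\theta=\hat\vartheta(\Pi_K(f\circ\hat Q),w)$.

THEOREM 5. *Assume* (2), (3), (C1)–(C3) *with $s>d/4$, and* (C6) *of Appendix* A.1. *Model* (1) *is not required. Let $L\asymp n^\epsilon$ and $K\asymp n^{\epsilon^2}$, where $\epsilon>0$ is small enough in terms of $s,d,p$. Then*

$$
\hat\theta-\theta=\frac1n\sum_{i=1}^n(\Xi_i-E\Xi)+o_p(n^{-1/2}),\qquad \Xi=\xi(f\circ Q,w)+\sum_{r=1}^p\xi(g_r,x_r),
$$

*where $g_r(v)=E\{w(Z)\partial_rf(X)|V_r=v_r\}$. The expansion is uniform over bounded subsets of $C^\infty(\mathbb R^p)$.*

The $\delta$-method now gives asymptotically normal estimates of latent correlations among the $X_r$ and of polynomial regressions. The criteria of nonlinear least squares and of generalized linear models have the form $E\{f_1(X)+f_2(X)Y\}$, up to a constant. When $f_1,f_2$ are smooth, the theorem applies to these criteria and their parameter derivatives, uniformly on compact parameter sets.

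**6. Proofs of the main results.** The class $\mathcal P(s,M)$ is defined by the following conditions.

(C1) $U$ has a density on $[0,1]^d$ with values in $[1/M,M]$.

(C2) $|\tilde X_r|\le M$ for $1\le r\le p$, and $E(\tilde Y^4|U)\le M$.

(C3) For $j=0,1$, let $\mu^j_u(dx)=E(\tilde Y^j\mathbf 1\{\tilde X\in dx\}|U=u)$. The map $u\mapsto\mu_u^j$, into signed measures with the total variation norm, has $C^s$ norm at most $M$. That is, its derivatives up to order $\lceil s\rceil-1$ are bounded by $M$, and those of the highest order are Hölder with exponent $s-\lceil s\rceil+1$ and constant $M$.

(C4) The smallest eigenvalue of $\mathcal X$ is at least $1/M$, and $E\{\operatorname{var}(\tilde Y|\tilde X,U)|X\}\ge1/M$.

Condition (C3) holds for some $M$ if the conditional density of $\tilde X$ and the function $E(\tilde Y|\tilde X=x,U=u)$ are $C^s$ in $u$, uniformly in $x$. In the multiplicative model it holds with $s=1$ if the factors are Lipschitz, the $\phi_r$ are positive, and $X$ has a density of bounded variation. It allows undistorted discrete predictors. It excludes atoms whose position moves with $u$, which are allowed in [19].

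Below, $C$ and $A$ denote constants that may change from line to line. In proving Theorems 1, 2 and 5 we may assume $s\le q+1$, since $q+1>d/4$. Put $\varepsilon=\tilde Y-E(\tilde Y|\tilde X,U)$. The proofs use Lemmas A.1–A.4 of the Appendix.

PROOF OF THEOREM 1. We begin with the population quantities. Lemma A.3 gives, for $K\ge K_0$, a matrix $H_0$ with $H_0D=I$. Its entries are bounded and vanish outside a fixed finite set of columns. Hence $D^TD\ge C^{-1}I$ and $H_0(\Omega+I)H_0^T\le CI$. Define

$$
W=(\Omega+K^{-1}I)^{-1},\qquad \Gamma_K=(D^TWD)^{-1},\qquad H=\Gamma_KD^TW,\qquad \Sigma_K=H\Omega H^T.
$$

By the Gauss–Markov theorem,

$$
t^T\Gamma_Kt=\min\{a^T\Omega a+K^{-1}|a|^2:D^Ta=t\}, \tag{14}
$$

with minimizer $a=H^Tt$. Padding $a$ with zeros shows that $\Gamma_K$ decreases in $K$, and that its limit $\Sigma$ satisfies (12).

For any $a$, let $g_a(v)=\sum_\alpha a_\alpha v^\alpha$, summing over components of the first kind. By (8), $a^TS$ is the sum of $g_a(V)\varepsilon$ and a function of $(\tilde X,U)$. Thus (C4) gives $\operatorname{var}(a^TS)\ge M^{-1}Eg_a^2(V)$. If $D^Ta=t$, then $t=E\{g_a(V)\mathbf X\}$, and so $|t|^2\le CEg_a^2(V)$. Combining these facts, uniformly over the class and over $K\ge K_0$,

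$$
C^{-1}I\le\Sigma\le\Sigma_K\le\Gamma_K\le CI,\qquad \|H\|^2\le CK. \tag{15}
$$

In particular, $\Sigma_K\to\Sigma$ for each $P$.

Call a quantity *negligible* if its norm is $o_p(K^{-N})$ for every $N$, uniformly over the class. By (11) and $s>d/4$, both $L^{-1/2}$ and $\sqrt n\,h^{2s}=n^{1/2-2s/d+o(1)}$ are negligible, and Lemmas A.1 and A.2 apply for large $n$. The dimension of $S$, the norm of $D$ and $E|S|^4$ are at most $K^A$. Lemma A.2 and Chebyshev's inequality therefore show that

$$
\hat D-D,\qquad \sqrt n(\hat b-\hat D\gamma-\bar S),\qquad \frac1n\sum_i|\hat S_i(\gamma)-S_i|^2,\qquad \frac1n\sum_iS_iS_i^T-\Omega
$$

are negligible, where $\bar S=n^{-1}\sum_iS_i$. For components of the second kind, Lemma A.2(b) is applied with $b_i=U_i^{\alpha'}-n^{-1}\sum_jU_j^{\alpha'}$. Replacing sample centering by population centering then changes the average by a product of two centered means, which is $O_p(K^A/n)$.

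Since $D^TD\ge C^{-1}I$, the difference $\check\gamma-\gamma$ is negligible, and hence so is $\hat\Omega-\Omega$. Both $\hat W$ and $W$ have norm at most $K$, so $\hat W-W$ is negligible. By (15), so is $\hat H-H$. As $\hat H\hat D=I$,

$$
\sqrt n(\hat\gamma-\gamma)=\sqrt n\,H\bar S+o_p(1),\qquad \hat\Sigma=\Sigma_K+o_p(1), \tag{16}
$$

uniformly over the class. Since $E|HS|^3\le K^A=o(\sqrt n)$ and $\Sigma_K\to\Sigma$, Lyapunov's theorem gives the stated limit.

In the undistorted case $R=\varepsilon$, and the sum in (8) vanishes for $w=R$. Then $\operatorname{var}(a^TS)\ge\sigma^2Eg_a^2(V)$, with equality when the coefficients of the second kind are zero. The minimum of $Eg^2(V)$ subject to $E\{g(V)\mathbf X\}=t$ is $t^T\mathcal X^{-1}t$, attained at $g(V)=t^T\mathcal X^{-1}\mathbf X$. This function can be approximated in $L^2$ by polynomials in $V$, and the constraint can be restored by Lemma A.3. Hence $\Sigma=\sigma^2\mathcal X^{-1}$. $\square$

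PROOF OF THEOREM 2. Consistency of $\hat\Sigma$ and the second part of (13) follow from (15) and (16). By the Berry–Esseen theorem and (15), the distribution function of $\sqrt n\,t^TH\bar S/(t^T\Sigma_Kt)^{1/2}$ is within $K^A/\sqrt n$ of $\Phi$, uniformly over the class. The first part of (13) now follows from (16). $\square$

PROOF OF THEOREM 3. We identify the least favorable direction, and then approximate it by scores of families within the model.

*Step* 1. Let $\ell$ be the element of smallest norm in the $L^2(P)$ closure of the convex set $\{a^TS:K\ge1,\ D^Ta=t\}$. Then $E\ell=0$ and $E\ell^2=t^T\Sigma t$. Also $\ell$ is orthogonal to $a^TS$ whenever $D^Ta=0$. So $E(\ell\,a^TS)$ is a linear function of $D^Ta$, and there is a vector $\dot\gamma$ such that

$$
E(\ell S)=D\dot\gamma\quad\text{for all }K,\qquad t^T\dot\gamma=t^T\Sigma t. \tag{17}
$$

The second identity follows by letting $a^TS\to\ell$ with $D^Ta=t$.

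*Step* 2. Each $a^TS$ is the sum of a function of $(V,U)$ and a term $g(V)\varepsilon$. By (C4), such sums form a closed subspace. Therefore

$$
\ell=\eta(U)+\ell_1(V,U)+\kappa(V)\varepsilon,\qquad E\eta=0,\quad E(\ell_1|U)=0.
$$

With $c$ the density of $V$, define

$$
A_r(v_r,u)=\int_0^{v_r}E(\ell_1|V_r=v',U=u)\,dv',\qquad \mathcal Df=c^{-1}\sum_r\partial_r(cfA_r).
$$

Here $\partial_r$ denotes differentiation in $v_r$. Each $A_r$ vanishes at $v_r=0$ and $v_r=1$, and $\partial_rA_r$ is square integrable. Also $A_r(v_r,U)=E[(\mathbf 1\{V_r\le v_r\}-v_r)\ell|U]$. Writing $\bar w=E\{w(Z)|V,U\}$, we obtain from (8) and integration by parts that

$$
\begin{aligned}
E\{\xi(g,w)\ell|U\}&=E\Big\{g(V)w\ell+\sum_r\partial_rg(V)\,\bar wA_r\,\Big|\,U\Big\}\\
&=E\{g(V)(w\ell-\mathcal D\bar w)|U\}.
\end{aligned} \tag{18}
$$

For components of the second kind, (17) and (18) show that $\ell_1-\mathcal D1$ is orthogonal to every $V^\alpha(U^{\alpha'}-EU^{\alpha'})$. Polynomials are dense and $V$ is independent of $U$, so this difference is a function $\beta(V)$. Its mean is zero, and

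$$
\ell=\eta(U)+\beta(V)+\mathcal D1+\kappa(V)\varepsilon. \tag{19}
$$

For components of the first kind, (17) and (18) give $E(R\ell-\mathcal D\bar R|V)=\dot\gamma^T\mathbf X$. Substitute (19), and use $R=\bar R+\varepsilon$, $E(\bar R|V)=0$ and $\mathcal D\bar R=\bar R\,\mathcal D1+\sum_rA_r\partial_r\bar R$. The result is

$$
\kappa(V)E(\varepsilon^2|V)=\dot\gamma^T\mathbf X-E\Big(\eta\bar R-\sum_rA_r\partial_r\bar R\,\Big|\,V\Big). \tag{20}
$$

*Step* 3. Choose $C^\infty$ functions $\eta^*(u)$, $\beta^*(v)$ and $A_r^*(v_r,u)$ such that $\eta^*-\eta$, $\beta^*-\beta$ and $\partial_r(A_r^*-A_r)$ are small in $L^2(P)$. We require that $\eta^*,\beta^*$ have mean zero and that $A_r^*$ vanishes at $v_r=0,1$. Then $A_r^*-A_r$ is small in $L^2(P)$ as well. For small $|\tau|$, construct $P_\tau$ as follows.

- Multiply the density of $U$ by $1+\tau\eta^*$.
- Draw $V^*$, independently of $U$, from the density $c(1+\tau\beta^*)$.
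- Define $V$ by $V_r+\tau A_r^*(V_r,U)=V_r^*$, and put $\tilde X_r=Q_r(V_r|U)$.
- Multiply the original law of $\tilde Y$ given $(V,U)$ by $1+\kappa_\tau(V^*)\varepsilon$.

The functions $Q_r$, $\bar R$, $\varepsilon$ and $\sigma^2(V,U)=E(\varepsilon^2|V,U)$ remain those of $P$, and

$$
\kappa_\tau(V^*)=\frac{E_\tau\{\tau\dot\gamma^T\tilde{\mathbf X}-\bar R(V,U)|V^*\}}{E_\tau\{\sigma^2(V,U)|V^*\}}.
$$

These expectations involve only the first three steps of the construction. By (C4) and (C5), $\kappa_\tau(v)$ is smooth in $(\tau,v)$, and $\kappa_0=0$ by (5). Since $\varepsilon$ is bounded, $P_\tau$ is a probability law. The choice of $\kappa_\tau$ gives

$$
E_\tau\{\tilde Y-(\gamma+\tau\dot\gamma)^T\tilde{\mathbf X}|V^*\}=0.
$$

By the converse in Section 2, $P_\tau$ satisfies (1)–(3) with coefficient $\gamma+\tau\dot\gamma$.

Conditions (C1), (C2) and (C4) hold with $2M$ by continuity. Each measure in (C3) changes by $f_\tau(F(x|u),u)\mu_u^0(dx)$, where $f_\tau$ and each of its derivatives are $O(\tau)$. By (C3), $F(x|u)$ is $C^s$ in $u$, uniformly in $x$. The chain and product rules show that the change has $C^s$ norm $O(\tau)$. So $P_\tau\in\mathcal P(s,2M)$ for small $|\tau|$.

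Finally, $dP_\tau/dP=1+\tau\ell^*+O(\tau^2)$ uniformly. The score $\ell^*$ is given by (19) with $\eta^*,\beta^*,A^*$ and $\kappa^*=\partial_\tau\kappa_\tau|_{\tau=0}$. Since $V=V^*-\tau A^*+O(\tau^2)$, differentiating $\kappa_\tau$ shows that $\kappa^*$ satisfies (20) with $\eta^*,A^*$. Hence $\ell^*$ can be made arbitrarily close to $\ell$ in $L^2(P)$.

For a family that is differentiable in quadratic mean, the local asymptotic minimax quadratic risk is at least the squared derivative of the parameter divided by the Fisher information ([21], Theorem 8.11). Here this ratio is $(t^T\dot\gamma)^2/E\ell^{*2}$, which by (17) is arbitrarily close to $t^T\Sigma t$. $\square$

PROOF OF THEOREM 4. It suffices to treat $p=1$, since independent undistorted uniform predictors can be appended. Let $U$ be uniform, and let $\Delta=\Delta_\lambda$ be the random function of Lemma A.4. Take $\delta=c_0h^s$, with $c_0$ so small that every $\Delta_\lambda$ has $C^s$ norm at most one. For fixed $\epsilon\in(0,1)$, choose $h$ so that $nh^{(4s+d)/2}\to\epsilon$. Then

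$$
\delta\sim c_0(\epsilon/n)^{2s/(4s+d)}.
$$

Both constructions below satisfy the assumptions of Lemma A.4. Hence, for large $n$, the total variation distance between $P_0^n$ and the mixture of the $P_\lambda^n$ is at most $C\epsilon$.

(a) On $[-1,1]^2$, let the density of $(\tilde X,\tilde Y)$ given $U=u$ be

$$
\tfrac14(1+\delta^2xy)\ \text{ under }P_0,\qquad \tfrac14\{1+\Delta(u)x\}\{1+\Delta(u)y\}\ \text{ under }P_\lambda.
$$

The second density averages over $\lambda$ to the first. Under $P_0$ there is no distortion and $\gamma_1=\delta^2/3$. Under $P_\lambda$, the rank $V$ is independent of $(U,\tilde Y)$, so the model holds with $\gamma_1=0$.

Conditions (C1)–(C3) are immediate. For (C4), note that

$$
\int_0^1|Q_1(v|u)-Q_1(v|u')|\,dv=\int|F_1(x|u)-F_1(x|u')|\,dx\le C\delta.
$$

Thus $E(\tilde X-X)^2\le C\delta$. Both $\operatorname{var}(X)$ and the conditional variance of $\tilde Y$ therefore tend to $1/3$, and $EX\to0$. For small $\epsilon$, the two-hypothesis bound gives a risk of order at least $\delta^2$, as claimed.

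Now suppose that some $\hat\gamma_1$ satisfies (13). Then $P_\lambda^n(\hat\gamma_1\le0)\to1/2$ uniformly in $\lambda$. Under $P_0$ we have $\liminf\sqrt n\,\gamma_1\ge c_0^2\sqrt\epsilon/3$, because $s\le d/4$. By (13), $\limsup P_0^n(\hat\gamma_1\le0)\le\Phi(-c_1\sqrt\epsilon)$, with $c_1>0$ independent of $\epsilon$. Hence $1/2-\Phi(-c_1\sqrt\epsilon)\le C\epsilon$, which is false for small $\epsilon$.

(b) Under $P_\lambda$, let $\tilde X$ have conditional density $\{1+\Delta(u)\operatorname{sign}(x)\}/2$ on $1\le|x|\le2$. Under $P_0$, replace $\Delta$ by zero. In both cases let $\tilde Y=\tilde X+e$, with $e$ independent and uniform on $[-1,1]$. The model holds with $\gamma=(0,1)^T$, and (C1)–(C4) are checked as before. In particular, $\operatorname{cov}(X,Y)=\operatorname{var}(X)$.

Always $E\tilde X^2=7/3$, and under $P_0$ this equals $\operatorname{var}(X)$. Under $P_\lambda$, the quantiles $Q_1(v|u)$ and $Q_1(v|u')$ lie on opposite sides of $(-1,1)$ for $v$ in an interval of length $|\Delta(u)-\Delta(u')|/2$. With $U'$ an independent copy of $U$,

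$$
\tfrac73-EX^2=\tfrac12E\int_0^1\{Q_1(v|U)-Q_1(v|U')\}^2dv\ge E|\Delta(U)-\Delta(U')|\ge\delta/C,
$$

by Lemma A.4(b). So $\operatorname{var}(X)\le7/3-\delta/C$ under every $P_\lambda$, and the two-hypothesis bound completes the proof. $\square$

PROOF OF THEOREM 5. Products of the $\pi_k$ form an orthonormal basis for polynomials of degree at most $K$. Their number and their supremum norms are at most $K^A$, so $\|\Pi_Kg\|_\infty\le K^A\|g\|_\infty$. The Legendre coefficients of a function in $C^\infty([0,1]^p)$ decay faster than any power, uniformly over bounded sets of such functions. For these functions, $g-\Pi_Kg$ and $g-\Pi_{K/2}g$ are $O(n^{-1})$ in $C^1$ norm.

Put $\mathbb G=\hat\vartheta-\vartheta$. For small $\epsilon$ we have $K^A(L^{-1/2}+\sqrt n\,h^{2s})\to0$, where the exponents $A$ in this proof depend only on $p$. Applying Lemma A.2 to each basis element gives

$$
\mathbb G(g,w)=\frac1n\sum_i\{\xi_i(g,w)-E\xi(g,w)\}+o_p(n^{-1/2})=O_p(K^An^{-1/2}), \tag{21}
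$$

uniformly over polynomials of degree at most $K$ with $\|g\|_\infty\le C$.

By (C6), the functions $Q_r$ and $g_r$ are $C^\infty$. By (5), $\vartheta(\pi_k(v_r),x_r)=\int\pi_kQ_r$. Therefore

$$
e_r:=\hat Q_r-\Pi_{K/2}Q_r=\sum_{k\le K/2}\mathbb G(\pi_k(v_r),x_r)\,\pi_k
$$

has supremum norm $O_p(K^An^{-1/2})$. Taylor expansion gives, in supremum norm,

$$
f\circ\hat Q=\Pi_K(f\circ Q)+\sum_re_r\,\Pi_{K/2}(\partial_rf\circ Q)+O_p(K^A/n).
$$

The leading terms form a polynomial of degree at most $K$. So the same expansion holds for $\Pi_K(f\circ\hat Q)$, with a larger $A$. Applying $\hat\vartheta=\vartheta+\mathbb G$ and using (21),

$$
\hat\theta-\theta=\mathbb G(\Pi_K(f\circ Q),w)+\sum_r\int_0^1g_re_r\,dv_r+O_p(K^A/n).
$$

The $r$th integral equals $\mathbb G(\Pi_{K/2}g_r,x_r)$. Apply (21) to each term. The projections can then be removed, since $|\xi(g,w)|\le C\|g\|_{C^1}(1+|w(Z)|)$. All bounds are uniform over bounded sets of $f$. $\square$

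## APPENDIX: AUXILIARY RESULTS AND PROOFS

**A.1. Additional technical conditions.** The first condition below is used only in Theorem 3, and the second only in Theorem 5.

(C5) $\tilde Y$ is bounded, and $V$ has a positive density $c$ on $[0,1]^p$. The functions $c(v)$, $Q_r(v_r|u)$, $E(\tilde Y|V=v,U=u)$ and $\operatorname{var}(\tilde Y|V=v,U=u)$ are $C^\infty$ on the respective closed cubes.

(C6) $X$ is supported on a closed box. On this box its density is positive and $C^\infty$, and $E(Y|X=x)$ is $C^\infty$.

**A.2. Auxiliary results on pseudo-values.**

LEMMA A.1. *Assume* (C1) *and $L/(K\log n)\to\infty$. There is an event $E_n$, determined by $U_1,\ldots,U_n$, whose probability tends to one uniformly, with the following properties. On $E_n$, each bin contains at most $CL/K$ members of each group, all weights exist, and $|\omega_{ij}|\le CK/L$.*

PROOF. Fix a bin and a group. Let $\mathbf m(u)$ be the vector of monomials of degree at most $q$, in coordinates that map the bin to the unit cube. Let $N=\sum_j\mathbf m(U_j)\mathbf m(U_j)^T$, summing over the members of the group in the bin. By (C1), the eigenvalues of $EN$ lie between $L/(CK)$ and $CL/K$.

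Each entry of $N$ is a sum of independent bounded variables, with variance at most $CL/K$. By Bernstein's inequality, the eigenvalue bounds hold for $N$, with a larger $C$, except with probability $C\exp\{-L/(CK)\}$. Take a union bound over the $m(K+2)$ pairs. The number of members is a diagonal entry of $N$, and $\omega_{ij}=\mathbf m(U_i)^TN^{-1}\mathbf m(U_j)$. $\square$

In the next lemma, expectations and the $L^2$ norm $\|\cdot\|$ are conditional on $U_1,\ldots,U_n$.

LEMMA A.2. *Assume* (C1)–(C3) *with $s\le q+1$, and let $K^5\le L$ and $Lh^{2s}\le1$. Let $g$ have degree at most $K$, with $|g|\le1$ on $[0,1]^p$. Let $b_i\in[-1,1]$ depend only on the confounders. On $E_n$,*

(a) $\quad\|\hat\xi_i(g,w)-\xi_i(g,w)\|\le CK^5L^{-1/2}$,

(b) $\quad\big\|n^{-1/2}\sum_ib_i\{\hat\xi_i(g,w)-\xi_i(g,w)\}\big\|\le CK^5(L^{-1/2}+\sqrt n\,h^{2s})$.

PROOF. Put $\rho=(K/L)^{1/2}$, so that $h^s\le\rho\le K^{-2}$. Fix $i$, and let $P^*$ be the law of $Z$ given $U=U_i$. The random measures $\Delta_k=\hat P_{ik}-P^*$, $0\le k\le K$, and $\zeta=\delta_{Z_i}-P^*$ are independent.

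The weights of each group reproduce polynomials of degree $q$. They satisfy $\sum_j|\omega_{ij}|\le C$ and $\sum_j\omega_{ij}^2\le C\rho^2$. By (C3) and Taylor expansion, the $x$-marginal of the measure $w\,E\Delta_k$ has total variation at most $Ch^s$. For a random function $f(x)$ independent of $\Delta_k$, it follows that

$$
\Big\|\int fw\,d\Delta_k\Big\|\le C\rho\sup_x\|f(x)\|,\qquad \Big|E\int fw\,d\Delta_k\Big|\le Ch^s\sup_x|Ef(x)|. \tag{22}
$$

For the first bound, use Minkowski's inequality for the part $E\Delta_k$, and compute the variance given $f$ for the part $\Delta_k-E\Delta_k$. The first bound also holds for $\zeta$ and for $P^*$, with $\rho$ replaced by one. Taking $w=1$ and $f$ an indicator, we see that each component of $F_{\Delta_k}(x)$ has norm at most $C\rho$ and mean at most $Ch^s$ in absolute value.

The polar form satisfies

$$
G(v+e_1,\ldots,v+e_K)=\sum_{J\subset\{1,\ldots,K\}}\frac{(K-|J|)!}{K!}\,\nabla^{|J|}g(v)[e_k,\ k\in J]. \tag{23}
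$$

Indeed, both sides are symmetric and affine in each $e_k$, and they agree on the diagonal by Taylor's formula. By Markov's inequality for polynomials, the partial derivatives of $g$ of order $j$ are bounded by $(2K^2)^j$ on $[0,1]^p$.

Inserting (23) into (6) gives $\Theta(\hat P_{i0},\ldots,\hat P_{iK})=\sum_{J\subset\{0,\ldots,K\}}\Theta_J$. With $j=|J\setminus\{0\}|$, the terms are

$$
\Theta_J=\frac{(K-j)!}{K!}\int\nabla^jg(F(x|U_i))[F_{\Delta_k}(x),\ k\in J\setminus\{0\}]\,w\,d\nu_J,
$$

where $\nu_J=\Delta_0$ if $0\in J$, and $\nu_J=P^*$ otherwise. For $k\in J$, let $\Theta_J^k$ be the same expression with $\zeta$ in place of $\Delta_k$. Independence and (22) give

$$
\|\Theta_J\|\le c_J\rho^{|J|},\qquad |E\Theta_J|\le c_Jh^{s|J|},\qquad \|\Theta_J^k\|\le c_J\rho^{|J|-1},
$$

with $c_J=C^{j+1}K^{2j}(K-j)!/K!$. Since $\binom Kj(K-j)!/K!=1/j!$,

$$
\sum_{|J|\ge2}|J|\,c_J\,t^{|J|}\le CK^4t^2\qquad\text{for }0<t\le K^{-2}.
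$$

By (7), $\hat\xi_i=\sum_J\{\Theta_J+\sum_{k\in J}(\Theta_J^k-\Theta_J)\}$. The terms with $|J|\le1$ add up to $\xi_i$, because the first-order errors cancel. Hence $\hat\xi_i-\xi_i=T_{1i}+T_{2i}$, where

$$
T_{1i}=\sum_{|J|\ge2}(1-|J|)\Theta_J,\qquad T_{2i}=\sum_{|J|\ge2}\sum_{k\in J}\Theta_J^k.
$$

The preceding bounds yield

$$
|ET_{1i}|\le CK^4h^{2s},\qquad \|T_{1i}\|\le CK^4\rho^2,\qquad \|T_{2i}\|\le CK^4\rho.
$$

This proves (a).

Given the data of the other groups, the $T_{2i}$ within one group are independent with mean zero. Adding over the groups,

$$
\Big\|\sum_ib_iT_{2i}\Big\|\le CK(n/K)^{1/2}K^4\rho=CK^5(n/L)^{1/2}.
$$

The $T_{1i}$ from different bins are independent, and each bin has at most $CL$ members. So $\sum_ib_iT_{1i}$ has variance at most $Cm(LK^4\rho^2)^2=CK^{10}n/L$. Its mean is at most $CnK^4h^{2s}$ in absolute value. This proves (b). $\square$

**A.3. Auxiliary results on instruments and mixtures.**

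LEMMA A.3. *There is an integer $K_0$, depending only on $p$ and $M$, with the following property. For each $P\in\mathcal P(s,M)$, some vector $g$ of polynomials of degree at most $K_0$, with coefficients bounded by $C$, satisfies $E\{g(V)\mathbf X^T\}=I$.*

PROOF. By (3), $|X_r|\le M$, so $X_r=-M+\int_{-M}^M\mathbf 1\{X_r>x\}\,dx$. For $\epsilon>0$, put

$$
f_r(v)=-M+\int_{-M}^M\min\{1,(v-\Lambda_r(x))_+/\epsilon\}\,dx.
$$

At $v=V_r$, the two integrands can differ only on $\{V_r\le\Lambda_r(x)+\epsilon\}\setminus\{X_r\le x\}$. This event has probability at most $\epsilon$, since $P(V_r\le v)\le v$. Hence $E|f_r(V_r)-X_r|\le2M\epsilon$.

The function $f_r$ is bounded by $M$ and has Lipschitz constant at most $2M/\epsilon$. So its Bernstein polynomial $\bar f_r$, of a degree $K_0$ depending only on $M$ and $\epsilon$, is uniformly within $\epsilon$ of $f_r$ and has bounded coefficients. For $\bar f(v)=(1,\bar f_1(v_1),\ldots,\bar f_p(v_p))^T$, the matrix $E\{\bar f(V)\mathbf X^T\}$ is within $C\epsilon$ of $\mathcal X$. For small $\epsilon$ its inverse has norm at most $2M$. Multiply $\bar f$ by this inverse. $\square$

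Let $\varphi\ge0$ be a $C^\infty$ function supported on $[-1,1]$ with $\sum_{j\in\mathbb Z}\varphi^2(t-j)=1$. For $1/h$ an integer and independent uniform signs $\lambda_j$, define

$$
\Delta_\lambda(u)=\delta\sum_{j\in\{0,\ldots,1/h\}^d}\lambda_j\prod_{l=1}^d\varphi(u_l/h-j_l),\qquad u\in[0,1]^d.
$$

At every $u$, this has mean zero and variance $\delta^2$. It is bounded by $C\delta$, and its $C^s$ norm is at most $C\delta h^{-s}$.

LEMMA A.4. *Let $U$ be uniform under $P_0$.*

(a) *Suppose that $dP_\lambda/dP_0=1+\varrho_\lambda(u,z)$, where $\varrho_\lambda(u,z)$ depends on $\lambda$ only through $\Delta_\lambda(u)$, has mean zero over $\lambda$, and is bounded by $C\delta$. Then*

$$
\chi^2(E_\lambda P_\lambda^n,P_0^n)\le\exp(Cn^2h^d\delta^4)-1.
$$

(b) *For every $\lambda$ and every real $a$, $\int|\Delta_\lambda(u)-a|\,du\ge\delta/C$.*

PROOF. (a) Let $\lambda'$ be an independent copy of $\lambda$, and put $T=\int\varrho_\lambda\varrho_{\lambda'}\,dP_0$. Then $1+T\ge0$ and $1+\chi^2=E(1+T)^n\le Ee^{nT}$.

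Write $T=\sum_BT_B$, where $B$ runs over the $h^{-d}$ grid cubes. Each $T_B$ has mean zero, is bounded by $C\delta^2h^d$, and depends only on the signs at the vertices of $B$. Sort the cubes into $2^d$ classes by the parities of their indices. Cubes in one class share no vertices, so their $T_B$ are independent. Hölder's inequality across classes and Hoeffding's lemma within classes give $Ee^{nT}\le\exp(Cn^2h^d\delta^4)$.

(b) On each grid cube, $\Delta_\lambda/\delta$ is a rescaled copy of one of finitely many continuous functions on $[0,1]^d$. It suffices to show that none of these is constant. Their values at the vertices are the signs. If all signs agree, consider a point at which $\varphi(t)=\varphi(t-1)$ in every coordinate. There the absolute value is $2^{d/2}\ne1$. $\square$

## REFERENCES

[1] Birgé, L. and Massart, P. (1995). Estimation of integral functionals of a density. *Ann. Statist.* **23** 11–29.

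[2] Bolstad, B. M., Irizarry, R. A., Åstrand, M. and Speed, T. P. (2003). A comparison of normalization methods for high density oligonucleotide array data based on variance and bias. *Bioinformatics* **19** 185–193.

[3] Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* **34** 305–334.

[4] Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

[5] Chetverikov, D., Liu, Y. and Tsyvinski, A. (2022). Weighted-average quantile regression. arXiv:2203.03032.

[6] Cui, X., Guo, W., Lin, L. and Zhu, L. (2009). Covariate-adjusted nonlinear regression. *Ann. Statist.* **37** 1839–1870.

[7] Delaigle, A., Hall, P. and Zhou, W.-X. (2016). Nonparametric covariate-adjusted regression. *Ann. Statist.* **44** 2190–2220.

[8] Durbin, J. (1954). Errors in variables. *Rev. Internat. Statist. Inst.* **22** 23–32.

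[9] Escanciano, J. C. and Gazzei, G. (2026). Debiasing functionals of conditional distributions. arXiv:2610.38529.

[10] Gijbels, I., Omelka, M. and Veraverbeke, N. (2015). Partial and average copulas and association measures. *Electron. J. Stat.* **9** 2420–2474.

[11] Imbens, G. W. and Newey, W. K. (2009). Identification and estimation of triangular simultaneous equations models without additivity. *Econometrica* **77** 1481–1512.

[12] Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

[13] Matzkin, R. L. (2003). Nonparametric estimation of nonadditive random functions. *Econometrica* **71** 1339–1375.

[14] Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

[15] Olkin, I. and Yitzhaki, S. (1992). Gini regression analysis. *Internat. Statist. Rev.* **60** 185–196.

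[16] Peng, J., Stijven, F., Wang, L. and Gilbert, P. B. (2026). Estimating the Wasserstein barycenter of one-dimensional distributions under sparse sampling. arXiv:2606.10096.

[17] Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* **3** 1305–1321.

[18] Şentürk, D. and Müller, H.-G. (2005). Covariate-adjusted regression. *Biometrika* **92** 75–89.

[19] Şentürk, D. and Müller, H.-G. (2006). Inference for covariate adjusted regression via varying coefficient models. *Ann. Statist.* **34** 654–679.

[20] Tabak, E. G. and Trigila, G. (2018). Explanation of variability and removal of confounding factors from data through optimal transport. *Comm. Pure Appl. Math.* **71** 163–199.

[21] van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge Univ. Press.

[22] Zhang, J. (2019). Partial linear models with general distortion measurement errors. *Electron. J. Stat.* **13** 5360–5414.
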